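# Joint link scheduling and power control with few pilots: Exact scaling laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $n$ interfering links under Rayleigh fading and ask how many can be served together at a prescribed rate $\lambda$. Ebrahimi and Khandani showed that on-off scheduling serves at most about $(\log n)/\lambda$ links. Their decentralized rule falls far below this bound at high rates, while their centralized rule solves a maximum clique problem. We determine what is possible when cross channels must be learned from pilots.

If $n^{o(1)}$ links may be sounded adaptively, the best number of links is asymptotically $(\log n)/J$, where $J$ is the value of an explicit concave program and $\lambda<J<2\lambda$. A greedy rule with power control attains this limit by sounding $O(\log n)$ links. The converse allows unlimited computation and covers all online admission rules. On-off transmission is strictly suboptimal in this regime.

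We also find the exact cost of full optimality. The value $(\log n)/\lambda$ can be reached by sounding $n^{\tau+o(1)}$ links if and only if $\tau\ge 1-(1-e^{-\lambda})/\lambda$.

## I. Introduction

When many links share a band, fading offers the scheduler two resources: some links have unusually strong direct channels, and some groups of links interfere unusually little. The first resource is cheap to use, since each link can measure its own channel. The second requires knowledge of cross channels, whose number is quadratic in the size of the network.

If only the sum rate matters, the first resource is enough. Ebrahimi, Maddah-Ali and Khandani [1] showed that activating the links whose direct gain exceeds a threshold gives a throughput of about $\log n$ under Rayleigh fading. The rate of each active link, however, tends to zero.

Ebrahimi and Khandani [2] therefore required each active link to carry a fixed rate $\lambda$. They proved that on-off scheduling serves at most about $(\log n)/\lambda$ links. The threshold rule serves only about $(\log n)/(e^\lambda-1)$. To narrow this gap they proposed a centralized rule, which preselects links by direct gain and then extracts a largest group with small pairwise interference. Logarithmic scaling has also been studied for randomly located links [3].

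These results leave open how much of the gap can be closed with a small measurement overhead. The question is relevant to schedulers such as FlashLinQ [4] and ITLinQ [5], which lie between the two extremes: they examine links in turn and test each one against links of higher priority.

In this paper we answer the question to first order, for every rate and with arbitrary power control. We obtain three results.

- With a subpolynomial number of pilots, we find the exact number of links that can be served, both with and without power control (Theorem 3).
- For schedulers that preselect links by direct gain alone, a class containing both rules of [2], we find the whole tradeoff between overhead and number of links (Theorem 4).
- For arbitrary adaptive schedulers, we find the exact overhead exponent at which the bound $(\log n)/\lambda$ becomes achievable (Theorem 5).

## II. Network and signal models

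The network has $n$ single-antenna transmit-receive pairs, called links. The power gain from transmitter $j$ to receiver $i$ is $g_{ij}$. The $n^2$ gains are independent exponential variables of mean one, and remain constant during scheduling and transmission. The noise power $\sigma^2>0$ and the peak power $P>0$ do not depend on $n$.

Receivers treat interference as noise. A rate of $\lambda>0$ nats per channel use thus requires a signal to interference plus noise ratio (SINR) of
$$\beta=e^\lambda-1 .$$

Direct gains are known at no cost. Cross gains are learned by *sounding* links. When link $v$ is sounded, its two ends send pilots, which reveal $g_{uv}$ and $g_{vu}$ for all $u$.

Logarithms are natural, and "w.h.p." means with probability tending to one as $n\to\infty$. We write
$$L=\log n,\qquad I(\mu)=\mu-1-\log\mu .$$

## III. The rate-constrained scheduling problem

**Definition 1.** A ***schedule*** is a set $S$ of links together with powers $p_i\in(0,P]$, $i\in S$. It is *feasible* if
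$$p_i g_{ii}\ \ge\ \beta\Big(\sigma^2+\sum_{j\in S\setminus\{i\}}p_jg_{ij}\Big)\qquad\text{for all } i\in S. \tag{1}$$
It is *on-off* if $p_i=P$ for all $i\in S$.

Removing links from a feasible schedule leaves it feasible.

**Definition 2.** A ***scheduler with budget*** $T\ge1$ sounds distinct links one after another. Each choice may depend on the direct gains, on the gains revealed so far, and on private randomness. Before sounding a link, the scheduler declares whether it is a *candidate*. At most $T$ links are candidates. The output is a schedule consisting of candidates. The scheduler is *non-adaptive* if its set of candidates depends only on the direct gains and the private randomness.

Computation is not restricted. Soundings of non-candidates are free, which only strengthens our converses. Our schemes never use them, so all results also hold when the budget counts every sounding.

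**Definition 3.** For $\tau\in[0,1]$, the ***link capacity*** $\mathcal C(\tau)$ is the supremum of the numbers $c$ for which some sequence of schedulers with budgets $T\le n^{\tau+o(1)}$ outputs, w.h.p., a feasible schedule of at least $cL$ links. We write $\mathcal C^{\rm oo}(\tau)$ when schedules must be on-off, and $\mathcal C^{\rm na}(\tau)$ when the schedulers must be non-adaptive.

The case $\tau=0$ includes every *online* rule. Such a rule examines links in turn, sees the gains between the current link and all earlier ones, and irrevocably admits or rejects it. The admitted links are the candidates, and by Lemma 2 below there is no use in admitting more than $O(L)$ of them. An adaptive rule that activates unsounded links is also included, since it can sound them at the end.

Related questions have been studied for random graphs and matrices. Greedy selection finds half of a largest clique [6], and an incremental greedy method for large submatrices is analyzed in [7]. Matching limits for online algorithms are proved in [8], [9] by overlap gap arguments. Clique search with few probes is treated in [10], [11]. Our scheduler follows the greedy idea of [6], [7], and our use of martingale weights on subsets is related to the counting in [10], [11]. The SINR problem differs in that every link has its own constraint, each admission consumes the margins of earlier links, and the powers must be optimized.

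## IV. Link capacity: Tools and bounds

### A. Quantization of the powers

Define the event
$$\mathcal G=\Big\{\max_i g_{ii}\le 2L,\ \ \sum_i e^{g_{ii}}\le nL^2\Big\}.$$
Since $\mathbb E[e^{g_{ii}}\mathbf 1\{g_{ii}\le 2L\}]=2L$, we have $\Pr(\mathcal G)\ge 1-1/n-2/L$.

On $\mathcal G$, every power in a feasible schedule is at least $\beta\sigma^2/(2L)$. Round each $p_i$ down to the nearest value $q_i$ of the form $Pe^{-h/L}$, $h=0,1,\dots$ For large $n$, these values lie in a deterministic set of at most $L^2$ levels. With $\beta_n=\beta e^{-1/L}$, inequality (1) gives
$$g_{ii}\ \ge\ \beta_n\sum_{j\in S\setminus\{i\}}\frac{q_j}{q_i}\,g_{ij}\qquad\text{for all } i\in S. \tag{2}$$
We will eliminate the powers from (2) using
$$\log(1+x)+\log(1+y)\ \ge\ 2\log(1+\sqrt{xy}),\qquad x,y\ge0 . \tag{3}$$

### B. A bound on adaptive selection

The next lemma limits how favorable a group of links can be relative to links sounded before it. For disjoint sets $A,U$, let $E(A,U)$ be the set of ordered pairs of distinct links of $A\cup U$ with at least one member in $U$.

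**Lemma 1.** Fix a scheduler with budget $T$, a number $\rho\in[0,1]$, a set $\mathcal Z$ of at most $L^3$ labels, and a function $\alpha:\mathcal Z^2\to[0,\infty)$. The following holds with probability $1-O(1/L)$.

Let $A,U$ be any disjoint sets such that every link of $A$ is a candidate sounded before any link of $U$. Let $z:A\cup U\to\mathcal Z$ be any labeling, and put $\alpha_{ij}=\alpha(z_i,z_j)$. Then
$$\begin{aligned}
&\sum_{u\in U}g_{uu}+\rho\sum_{v\in A}g_{vv}+\sum_{(i,j)\in E(A,U)}\big[\log(1+\alpha_{ij})-\alpha_{ij}g_{ij}\big]\\
&\qquad\le\ |U|L+|A|\big(\rho L+(1-\rho)\log T\big)+6(|A|+|U|)\log L .
\end{aligned} \tag{4}$$

**Proof:** Condition on the private randomness and on direct gains for which $\mathcal G$ holds. Put
$$W=T^{1-\rho}(nL^2)^\rho,\qquad w_v=e^{\rho g_{vv}}/W .$$
By Hölder's inequality, the weights $w_v$ of any set of at most $T$ links sum to at most one. Let $\phi(a,g)=(1+a)e^{-ag}$. This has mean one when $g$ is a unit exponential.

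Fix a set $U$ and its labels $z_U$. Call a candidate *early* if it is outside $U$ and is sounded while no link of $U$ has yet been sounded. Define
$$Q=\prod_{i\ne j\in U}\phi(\alpha_{ij},g_{ij}),$$
$$Z_v=\frac1{|\mathcal Z|}\sum_{\zeta\in\mathcal Z}\ \prod_{u\in U}\phi\big(\alpha(z_u,\zeta),g_{uv}\big)\,\phi\big(\alpha(\zeta,z_u),g_{vu}\big),$$
$$M(U,z_U)=Q\prod_{v\text{ early}}(1+w_vZ_v).$$

Let $\mathcal F_t$ be generated by the gains within $U$ and the gains revealed by the first $t$ soundings. The next link $v$, and whether it is early, are determined by $\mathcal F_t$. If $v$ is early, none of the gains between $v$ and $U$ has been revealed. Given $\mathcal F_t$, these gains are therefore independent unit exponentials, and
$$\mathbb E[1+w_vZ_v\mid\mathcal F_t]=1+w_v\le e^{w_v}.$$
Hence $Q\prod(1+w_vZ_v)e^{-w_v}$, with the product taken over the early links sounded so far, is a nonnegative supermartingale of initial mean one. Since $\sum w_v\le1$, we obtain $\mathbb E\,M(U,z_U)\le e$.

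Now sum over all sets and labelings:
$$\mathbb E\sum_{U,z_U}M(U,z_U)\prod_{u\in U}\frac{e^{g_{uu}}}{nL^2|\mathcal Z|}\ \le\ e\prod_{i=1}^n\Big(1+\frac{e^{g_{ii}}}{nL^2}\Big)\ \le\ e^2 .$$
With probability at least $1-e^2/L$, every term of this sum is at most $L$.

Take $A,U,z$ as in the statement. All links of $A$ are early, so $M(U,z_U)\ge Q\prod_{v\in A}w_vZ_v$. Keep only the term $\zeta=z_v$ in each $Z_v$. The exponential of the left side of (4) is then at most
$$L\,(nL^2|\mathcal Z|)^{|U|}\,(W|\mathcal Z|)^{|A|}.$$
Taking logarithms gives (4), the case $A=U=\emptyset$ being trivial. ∎

As a first use, we recover the bound of [2] in the form needed here, with power control allowed.

**Lemma 2.** W.h.p., every feasible schedule has at most $(1+o(1))L/\lambda$ links.

**Proof:** Label each link by its rounded power, and apply Lemma 1 with $A=\emptyset$, $U=S$ and $\alpha_{ij}=\beta_nq_j/q_i$. By (2), the terms of (4) that contain gains have a nonnegative sum. With $k=|S|$, inequality (3) then gives
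$$k(k-1)\log(1+\beta_n)\le k(L+6\log L).$$
The claim follows on dividing by $k$. ∎

### C. Two variational constants

For $u>0$, $v\ge0$ and $t>0$, let
$$K_t(u,v)=u\Big[\log(1+\beta t)+\log\Big(1+\frac{\beta v}{ut}\Big)\Big].$$
Here $u$ and $v$ will be weights on the SINR constraints of a later and an earlier link, and $t$ will be the ratio of the earlier power to the later one. By (3),
$$K(u,v):=\inf_{t>0}K_t(u,v)=2u\log\big(1+\beta\sqrt{v/u}\,\big),$$
and for $v>0$ the infimum is attained at $t=\sqrt{v/u}$. On-off transmission corresponds to $K^{\rm oo}:=K_1$.

Set both $K$ and $K^{\rm oo}$ to zero at $u=0$. They are perspectives of concave functions, and are continuous, concave and homogeneous of degree one on $[0,\infty)^2$. Moreover,
$$0\le K\le K^{\rm oo}\le\beta(u+v).$$

Our main constant is
$$J=\sup_{\nu}\int_0^1\!\!\int_0^x 2\nu(x)\log\Big(1+\beta\sqrt{\nu(y)/\nu(x)}\Big)\,dy\,dx, \tag{5}$$
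where $\nu$ ranges over probability densities on $[0,1]$. Its discrete version is
$$J_m=\sup_\nu\ \frac1m\sum_{1\le s<r\le m}K(\nu_r,\nu_s),$$
where $\nu$ ranges over positive probability vectors. By continuity, allowing zero entries does not change $J_m$. We define $J^{\rm oo}$ and $J_m^{\rm oo}$ in the same way from $K^{\rm oo}$.

**Lemma 3.** We have $J-\beta/m\le J_m\le J$, and likewise for the on-off constants.

**Proof:** Divide $[0,1]$ into $m$ equal intervals. The density equal to $m\nu_r$ on the $r$th interval shows that $J\ge J_m$.

Conversely, take any density and let $\nu_r$ be its mass on the $r$th interval. By Jensen's inequality and homogeneity, the square indexed by $s<r$ contributes at most $K(\nu_r,\nu_s)/m$ to (5). Since $K\le\beta(u+v)$, the diagonal triangles contribute at most $\beta/m$ in total. The on-off proof is the same. ∎

**Lemma 4.** For every $\beta>0$, we have $\lambda<J<2\lambda$ and $J<J^{\rm oo}$. The ratio $J/\lambda$ tends to $1$ as $\beta\to0$ and to $2$ as $\beta\to\infty$.

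**Proof:** See Appendix I.

## V. Link capacity: Scaling laws

### A. Scaling with a subpolynomial budget

#### 1) Upper bound

We split a schedule into blocks by order of sounding, and give each block its own weight.

**Theorem 1.** Let $T\le n^{\tau+o(1)}$, $m\ge2$ and $c>(1+m\tau)/J_m$. For any scheduler with budget $T$, w.h.p. no set of at least $cL$ candidates is feasible under any choice of powers. The same holds for on-off schedules with $J_m^{\rm oo}$ in place of $J_m$.

**Proof:** Fix a positive probability vector $\nu$ such that
$$\frac cm\sum_{s<r}K(\nu_r,\nu_s)>1+m\tau . \tag{6}$$
In Lemma 1 take $\rho=0$. Use labels $(r,q)$, where $r\in\{1,\dots,m\}$ and $q$ is a power level, and set
$$\alpha\big((r,q),(s,q')\big)=\beta_n\,\frac{\nu_r}{\nu_{\max(r,s)}}\,\frac{q'}{q}\,\mathbf 1\{r\ne s\}.$$
We work on the intersection of $\mathcal G$ with the event of Lemma 1.

Suppose some set of at least $cL$ candidates is feasible. Let $\ell=\lfloor cL/m\rfloor$. Keep $m\ell$ of these links and split them, in order of sounding, into blocks $B_1,\dots,B_m$ of size $\ell$. Label each link $i$ by its block number $b(i)$ and its rounded power.

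Apply (4) with $U=B_r$ and $A=B_1\cup\dots\cup B_{r-1}$. Multiply by $\nu_r$ and sum over $r$. An ordered pair of links from different blocks occurs exactly once, when $r$ is the later of the two blocks. The terms containing gains therefore add up to
$$\sum_i\nu_{b(i)}\Big(g_{ii}-\beta_n\sum_{j:\,b(j)\ne b(i)}\frac{q_j}{q_i}\,g_{ij}\Big),$$
which is nonnegative by (2).

For $i\in B_r$ and $j\in B_s$ with $s<r$, we have $\alpha_{ij}\alpha_{ji}=\beta_n^2\nu_s/\nu_r$. By (3), the two logarithmic terms of this pair contribute at least $K(\nu_r,\nu_s)-o(1)$, uniformly in the powers. Thus
$$\ell^2\Big(\sum_{s<r}K(\nu_r,\nu_s)-o(1)\Big)\ \le\ \ell L+m\ell\log T+6m\ell\log L .$$
After division by $\ell L$, this contradicts (6) for large $n$.

For on-off schedules, choose $\nu$ using $K^{\rm oo}$ in (6). All power ratios equal one, so each pair contributes $K^{\rm oo}(\nu_r,\nu_s)-o(1)$, and the same contradiction follows. ∎

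#### 2) Lower bound

Our scheduler admits $m$ blocks in $m$ rounds. Block $r$ uses power $p_r$. For $r\neq s$, a number $\mu_{rs}\in(0,1]$ is the target mean gain from the transmitters of block $s$ to the receivers of block $r$. We put $\mu_{rr}=1$ and define
$$C_r(p,\mu)=\frac1m\Big[\beta\sum_{s=1}^m\mu_{rs}\frac{p_s}{p_r}+\sum_{s<r}\big(I(\mu_{rs})+I(\mu_{sr})\big)\Big].$$
This quantity measures how rare a link suitable for block $r$ is. The first sum accounts for its direct gain, and the second for its weak coupling to earlier blocks. The next lemma shows that choosing these parameters is dual to choosing the weights in Theorem 1.

**Lemma 5.** We have $\inf_{p,\mu}\max_rC_r(p,\mu)\le J+\beta/m$. If the powers are required to be equal, the same holds with $J^{\rm oo}$.

**Proof:** Denote the infimum by $V$. Each $C_r$ is convex in the variables $\log p_s$ and $\log\mu_{st}$. Hence the set of vectors that dominate $(C_r(p,\mu))_r$ coordinatewise for some $(p,\mu)$ is convex. This set is disjoint from $(-\infty,V)^m$. Separating the two sets gives a probability vector $\nu$ such that
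$$\sum_r\nu_rC_r(p,\mu)\ge V\qquad\text{for all }(p,\mu).$$
Since $C_r\ge0$, the inequality remains true with weights $\nu'_r=\nu_r+\varepsilon$, for any $\varepsilon>0$.

For $\theta\ge0$, the minimum of $\theta\mu+I(\mu)$ is $\log(1+\theta)$, attained at $\mu=1/(1+\theta)\le1$. Minimizing over each off-diagonal $\mu_{rs}$ therefore gives, for every $p$,
$$V\le\frac\beta m\sum_r\nu'_r+\frac1m\sum_{s<r}K_{p_s/p_r}(\nu'_r,\nu'_s).$$
The choice $p_r=\sqrt{\nu'_r}$ minimizes all terms of the last sum at once. By homogeneity,
$$V\le(1+m\varepsilon)(\beta/m+J_m).$$
Let $\varepsilon\to0$ and use Lemma 3. With equal powers the last sum contains $K^{\rm oo}$, and the argument is otherwise unchanged. ∎

**Theorem 2.** For every $c<1/J$, there is an online scheduler that sounds $O(\log n)$ links, performs $O(n\log n)$ operations, and w.h.p. outputs a feasible schedule of at least $cL$ links. For $c<1/J^{\rm oo}$, the schedule can be taken on-off.

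**Proof:** By Lemma 5, we can fix $m,p,\mu$ and $\varepsilon,\eta>0$ such that $(1+2\varepsilon)cC_r\le1-\eta$ for all $r$. Rescale the powers so that the largest is $P$, which does not change $C_r$. Put
$$\ell=\lceil cL/m\rceil,\qquad k=m\ell,\qquad a_r=(1+2\varepsilon)\frac{\beta c}{m}\sum_{s=1}^m\mu_{rs}\frac{p_s}{p_r}.$$

*The rule.* Form $k$ disjoint groups of $\lfloor n/k\rfloor$ links, and assign $\ell$ groups to each round. In round $r$, a link $v$ in one of these groups passes if $g_{vv}\ge a_rL$ and
$$\sum_{j\in B_s}g_{vj}\le\mu_{rs}\ell,\qquad \sum_{j\in B_s}g_{jv}\le\mu_{sr}\ell\qquad\text{for all }s<r. \tag{7}$$
The first passing link of each group is admitted and sounded. These links form $B_r$ and use power $p_r$. The tests use only known gains, and take $O(k)$ operations per link.

*Every group supplies a link.* A sum of $\ell$ unit exponentials is at most $\mu\ell$ with probability
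$$\Pr\{\mathrm{Poisson}(\mu\ell)\ge\ell\}\ \ge\ e^{-\mu\ell}\frac{(\mu\ell)^\ell}{\ell!}\ \ge\ \frac{e^{-\ell I(\mu)}}{e\sqrt\ell}.$$
No gain tested in round $r$ was used in an earlier test. Given the earlier blocks, links therefore pass independently, each with probability at least
$$n^{-(1+2\varepsilon)cC_r-o(1)}\ \ge\ n^{-1+\eta-o(1)}.$$
The probability that some group has no passing link is at most $k\exp(-n^{\eta-o(1)})$, which tends to zero.

*The schedule is feasible.* Condition on the identities of all admitted links. The tests of different links involve disjoint sets of gains. Hence the vectors of gains summed in (7), over all admitted $v$, are independent. Each is a vector of $\ell$ unit exponentials conditioned only on its own sum constraint. Cross gains within a block remain unconditioned.

We claim that w.h.p., for all $r,s$ and all $i\in B_r$,
$$\sum_{j\in B_s\setminus\{i\}}g_{ij}\ \le\ (1+\varepsilon)\mu_{rs}\ell . \tag{8}$$
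For $s<r$ this follows from (7). For $s=r$ the terms are independent unit exponentials.

For $s>r$ the terms are again independent. Each is one coordinate of a vector whose sum is at most $\mu_{rs}\ell$. The ratio of this coordinate to the sum has the $\mathrm{Beta}(1,\ell-1)$ law, which is unaffected by conditioning on the sum. Thus, for every integer $h\ge1$,
$$\mathbb E\,g_{ij}^h\ \le\ (\mu_{rs}\ell)^h\,\frac{h!\,(\ell-1)!}{(\ell+h-1)!}\ \le\ h!\,\mu_{rs}^h .$$
The right side is the $h$th moment of an exponential of mean $\mu_{rs}$. For $s\ge r$, Chernoff's bound therefore shows that (8) fails with probability at most $e^{-\ell I(1+\varepsilon)}$. A union bound over the $km$ pairs $(i,s)$ proves the claim.

Finally, for $i\in B_r$ and large $n$,
$$\beta\Big(\sigma^2+(1+\varepsilon)\ell\sum_sp_s\mu_{rs}\Big)\ \le\ p_ra_rL\ \le\ p_rg_{ii}.$$
Together with (8), this gives (1). The on-off statement follows by using equal powers in Lemma 5. ∎

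The two bounds match, which gives our main result.

**Theorem 3.** For every rate $\lambda>0$,
$$\mathcal C(0)=\frac1J,\qquad \mathcal C^{\rm oo}(0)=\frac1{J^{\rm oo}},\qquad \mathcal C^{\rm oo}(0)<\mathcal C(0)<\frac1\lambda .$$

**Proof:** Take $\tau=0$ in Theorem 1 and let $m\to\infty$, using Lemma 3. Theorem 2 gives the reverse inequalities. The strict inequalities follow from Lemma 4. ∎

Thus $O(\log n)$ soundings are as useful as $n^{o(1)}$, and exhaustive search among the sounded links brings no first-order gain. The rule is also simple to run locally. A link needs only its own gain and two aggregate interference levels for each earlier block.

### B. Scaling with a polynomial budget

Define
$$\tau^*=1-\frac{\beta}{(1+\beta)\lambda}=1-\frac{1-e^{-\lambda}}{\lambda}\ \in(0,1).$$

#### 1) Non-adaptive sounding

**Theorem 4.** For every $\tau\in[0,1]$,
$$\mathcal C^{\rm na}(\tau)=\inf_{0<\rho\le1}\frac{\rho+(1-\rho)\tau}{\log(1+\rho\beta)}, \tag{9}$$
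and on-off schedules attain this value. It equals $1/\beta$ at $\tau=0$, and $1/\lambda$ for $\tau\ge\tau^*$.

**Proof:** See Appendix II.

Theorem 4 shows that the threshold rule is optimal among non-adaptive schedulers with a subpolynomial budget.

#### 2) Adaptive sounding

Adaptivity can save a great deal at small budgets. It does not, however, reduce the exponent needed for full optimality.

**Theorem 5.** We have $\mathcal C(\tau)=1/\lambda$ if and only if $\tau\ge\tau^*$. The same holds for $\mathcal C^{\rm oo}(\tau)$.

**Proof:** For $\tau\ge\tau^*$, combine Theorem 4 with Lemma 2.

Let $\tau<\tau^*$ and fix $\rho,\delta\in(0,1)$. Suppose that $c$ is achievable. Keep $k=\lfloor cL\rfloor$ links of the output. Let $A$ consist of the first $\lfloor\delta k\rfloor$ of them in order of sounding, and let $U$ consist of the rest.

Give link $i$ the weight $\omega_i=\rho$ if $i\in A$, and $\omega_i=1$ if $i\in U$. Apply Lemma 1 with labels $(\omega_i,q_i)$ and $\alpha_{ij}=\omega_i\beta_nq_j/q_i$. By (2), the terms containing gains have a nonnegative sum. By (3),
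$$|U|(|U|-1)\log(1+\beta_n)+2|A||U|\log(1+\beta_n\sqrt\rho)\ \le\ |U|L+|A|\big(\rho+(1-\rho)\tau\big)L+o(L^2).$$
Put $h(\rho)=\log(1+\beta\sqrt\rho)/\lambda$. Letting $n\to\infty$ gives
$$\lambda\,\mathcal C(\tau)\ \le\ \frac{1-\delta(1-\rho)(1-\tau)}{(1-\delta)^2+2\delta(1-\delta)h(\rho)} . \tag{10}$$

At $\delta=0$, the right side equals one and its derivative in $\delta$ is
$$2\big(1-h(\rho)\big)-(1-\rho)(1-\tau).$$
As $\rho\to1$,
$$\frac{2(1-h(\rho))}{1-\rho}\ \to\ 2h'(1)=1-\tau^*<1-\tau .$$
The derivative is therefore negative for $\rho$ close to one. For such a $\rho$ and small $\delta$, inequality (10) gives $\mathcal C^{\rm oo}(\tau)\le\mathcal C(\tau)<1/\lambda$. ∎

### C. Discussion on power control and on the scope of the results

The value of power control depends on what the scheduler knows. With $\tau\ge\tau^*$ it brings no first-order gain. With a subpolynomial budget it brings a strict gain at every rate. The reason is that sequential selection treats links unequally: a late link must pass more tests than an early one. Unequal powers redistribute this burden among the blocks.

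Our converses restrict measurements, and they do not prove hardness for polynomial-time algorithms that are given the entire gain matrix. We also do not determine the adaptive capacity for $0<\tau<\tau^*$. In that range it is at least $\max\{1/J,\mathcal C^{\rm na}(\tau)\}$, and it is bounded above by Theorem 1 and by (10). Taking $m$ of order $\tau^{-1/2}$ in Theorem 1 shows that $\mathcal C(\tau)=1/J+O(\sqrt\tau)$ as $\tau\to0$.

## VI. Numerical evaluation

The table evaluates the closed-form bounds (11) and (12) of Appendix I. The three rows use $(\gamma,s)=(1/2,\,0.542)$, $(1/2,\,0.39)$ and $(1,\,0.309)$. The third and fourth columns are fractions of the optimum $L/\lambda$. All entries describe the limit $n\to\infty$.

| SINR target | Range for $J$ | Threshold rule, $\lambda/\beta$ | Best with few pilots, $\lambda/J$ | $\tau^*$ |
|---|---|---|---|---|
| 10 dB | 2.63 to 2.88 | 0.240 | 0.83 to 0.92 | 0.62 |
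| 20 dB | 5.49 to 6.42 | 0.046 | 0.71 to 0.85 | 0.79 |
| 30 dB | 8.87 to 10.48 | 0.007 | 0.65 to 0.78 | 0.86 |

At 10 dB, logarithmically many adaptive soundings raise the number of served links from 24% of the optimum to at least 83%. By (9) with $\rho=0.4$, a non-adaptive scheduler needs more than $n^{0.26}$ soundings to match the adaptive limit. Reaching the optimum requires about $n^{0.62}$ soundings, with or without adaptivity.

## VII. Conclusions

We determined how many links of a Rayleigh fading network can be served at a fixed rate when few cross channels are measured. For subpolynomial budgets, and for all online rules, the answer is $(\log n)/J$ with $J$ given by (5). It is attained by greedy admission with a suitable power profile. This is always more than half of the optimum with full channel knowledge, and always strictly less than it. The remaining gap closes exactly when the sounding exponent reaches $1-(1-e^{-\lambda})/\lambda$.

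## Appendix I

We prove Lemma 4. Note first that every probability density satisfies
$$\int_0^1\!\!\int_0^x\big(\nu(x)+\nu(y)\big)\,dy\,dx=1 .$$
In particular, $K\le\beta(u+v)$ gives $J\le\beta$.

*Lower bound.* For $\gamma\ge0$, the density $\nu(x)=(2\gamma+1)x^{2\gamma}$ gives
$$J\ \ge\ \frac{2\gamma+1}{\gamma+1}\int_0^1\log(1+\beta t^\gamma)\,dt . \tag{11}$$
At $\gamma=0$ the right side equals $\lambda$, and its derivative is $\lambda-\beta/(1+\beta)>0$. Hence $J>\lambda$. Together with $J\le\beta$, this gives $J/\lambda\to1$ as $\beta\to0$.

Since $1+\beta t^\gamma\ge(1+\beta)t^\gamma$, the integral in (11) is at least $\lambda-\gamma$. Letting $\beta\to\infty$ and then $\gamma\to\infty$ gives $\liminf J/\lambda\ge2$.

*Upper bound.* By concavity and homogeneity, $K$ lies below its tangent plane at $(1,s^2)$, and this plane passes through the origin. Bounding both partial derivatives by the larger one gives, for every $s>0$,
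$$J\ \le\ \max\Big\{2\log(1+\beta s)-\frac{\beta s}{1+\beta s},\ \ \frac{\beta}{s(1+\beta s)}\Big\}. \tag{12}$$
At $s=1$ this yields $J\le2\lambda-\beta/(1+\beta)<2\lambda$. It follows that $J/\lambda\to2$ as $\beta\to\infty$.

*Strict gain from power control.* Fix $\lambda'\in(\lambda,J)$. On the segment $u+v=1$, the continuous function $K^{\rm oo}-K$ is nonnegative, and it vanishes only at $u=0$ and $u=v$. At these points $K$ equals $0$ and $\lambda$, respectively. So $K^{\rm oo}-K$ is bounded away from zero on the compact part of the segment where $K\ge\lambda'$. By homogeneity, there is a constant $C>0$ such that
$$K\le\lambda'(u+v)+C\,(K^{\rm oo}-K)\qquad\text{on }[0,\infty)^2 .$$
Move $CK$ to the left, integrate as in (5), and take the supremum over $\nu$. This gives
$$(1+C)J\le\lambda'+CJ^{\rm oo}<J+CJ^{\rm oo},$$
so $J<J^{\rm oo}$. ∎

## Appendix II

We prove Theorem 4.

*Converse.* Fix $\rho\in(0,1]$. Condition on the private randomness and on direct gains in $\mathcal G$. The set of candidates is then fixed, and their cross gains are independent unit exponentials.

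Use $w_v$ and $\phi$ from the proof of Lemma 1, and let $\mathcal Z$ be the set of power levels. Consider the sum, over all sets $S$ of candidates and all $q\in\mathcal Z^S$, of
$$\prod_{v\in S}\frac{w_v}{|\mathcal Z|}\ \prod_{i\ne j\in S}\phi\big(\rho\beta_nq_j/q_i,\ g_{ij}\big).$$
Its mean is $\prod_v(1+w_v)\le e$, where the product runs over the candidates. So w.h.p. every term is at most $L$. For a feasible set of size $k$, inequalities (2) and (3) then give
$$k(k-1)\log(1+\rho\beta_n)\le k\big(\rho L+(1-\rho)\log T+6\log L\big).$$
This proves the upper bound in (9).

*Achievability for $\tau=0$.* The infimum in (9) is $1/\beta$. The rule in the proof of Theorem 2 with $m=1$ is non-adaptive and on-off, and has $C_1=\beta$. It therefore achieves every $c<1/\beta$.

*Achievability for $0<\tau\le\tau^*$.* Put $\mu=1/(1+\theta)$. As $\theta$ goes from $0$ to $\beta$, the ratio $I(\mu)/(\beta\mu)$ moves continuously from $0$ to $\tau^*/(1-\tau^*)$. We can thus choose $\theta\in(0,\beta]$ such that
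$$c_0:=\frac{\tau}{I(\mu)}=\frac{1-\tau}{\beta\mu}.$$
Since $I(\mu)+\theta\mu=\log(1+\theta)$, the number $c_0$ equals the ratio in (9) at $\rho=\theta/\beta$. It suffices to achieve every $c<c_0$, which we do by the standard truncated second moment method.

Choose $\varepsilon>0$ with $c<(1-\varepsilon)c_0$. Let $k=\lceil cL\rceil$ and $N=\lfloor n^\tau/2\rfloor$. Sound the $N$ links with the largest direct gains. The number of direct gains above $(1-\tau)L$ is binomial with mean $n^\tau$, so w.h.p. all sounded links exceed this level.

For a set $D$ of sounded links, define
$$\Lambda_D=\prod_{i\ne j\in D}\phi(\theta,g_{ij}).$$
For a set $S$ of $k$ sounded links, let $F_S$ be the event that

- (a) $\sum_{j\in S\setminus\{i\}}g_{ij}\le(1+\varepsilon)\mu k$ for all $i\in S$, and
- (b) $\Lambda_D\le N^{(1-\varepsilon)|D|}$ for all $D\subseteq S$.

Under the probability measure with density $\Lambda_S$, the cross gains within $S$ are independent exponentials of mean $\mu$. We show that $F_S$ has probability $1-o(1)$ under this measure.

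Condition (a) follows from Chernoff's bound and a union bound. For (b), write $d=|D|$. If $d\le(1-\varepsilon)\log N/\log(1+\theta)$, the inequality always holds, because $\phi(\theta,g)\le1+\theta$. For larger $d$, the variable $\log\Lambda_D$ is a sum of $d(d-1)=\Omega(L^2)$ i.i.d. terms of mean $I(\mu)$, each bounded above. A violation requires their average to exceed
$$\frac{(1-\varepsilon)\log N}{k}\ \to\ \frac{(1-\varepsilon)\tau}{c}>I(\mu).$$
This has probability $e^{-\Omega(L^2)}$, and there are only $2^k$ subsets.

We return to the original measure and put $Y=\sum_{|S|=k}\Lambda_S\mathbf 1_{F_S}$. By the above,
$$\mathbb EY=(1-o(1))\binom Nk .$$
For two sets $S,S'$ with intersection $D$, the product $\Lambda_S\Lambda_{S'}/\Lambda_D$ contains each gain at most once, so it has mean one. By (b),
$$\mathbb E\big[\Lambda_S\Lambda_{S'}\mathbf 1_{F_S}\mathbf 1_{F_{S'}}\big]\le N^{(1-\varepsilon)|D|}.$$
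The fraction of pairs $(S,S')$ with $|D|=d$ is at most $(k^2/N)^d$. Hence
$$\mathbb EY^2\le\binom Nk^2\sum_{d=0}^k\big(k^2N^{-\varepsilon}\big)^d=(1+o(1))\binom Nk^2 .$$
By the Cauchy–Schwarz inequality, $\Pr\{Y>0\}\to1$.

So w.h.p. some set $S$ satisfies (a), and the scheduler can find it by search. At full power it is feasible for large $n$, since
$$\beta\Big(\frac{\sigma^2}{P}+(1+\varepsilon)\mu k\Big)=(1+\varepsilon)\frac{c}{c_0}(1-\tau)L+O(1)<(1-\tau)L .$$

*Achievability for $\tau>\tau^*$.* At $\tau=\tau^*$ we may take $\theta=\beta$, which gives $c_0=1/\lambda$. The same scheduler is allowed for larger $\tau$. The infimum in (9) is at most $1/\lambda$, by taking $\rho=1$, so equality holds in this range as well. ∎
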